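\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{{\mathbb R}}
\def\dv{\operatorname{div}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Common zeros of eigenfunctions on surfaces\\ and Arnold's B\'ezout problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this article is the set of common zeros of two Laplace
eigenfunctions with the same eigenvalue. Let
$$
0=\lambda_0<\lambda_1\le\lambda_2\le\dots
$$
be the spectrum of a closed connected Riemannian surface $M$. We call a
common zero of two functions a {\it crossing} if their differentials are
independent there. Two spherical harmonics of degree $l$ belong to
$\lambda_k$ with $k=l^2$, and by the B\'ezout theorem they have at most $2k$
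crossings. Arnold \cite[Problem 2003-10]{Arnold} asked whether, for an
arbitrary metric, the topology of the common zero set of several
eigenfunctions can be estimated by their numbers, as nodal domains are in
Courant's theorem.

For two eigenfunctions of one eigenvalue on a surface we determine all cases
in which the number of crossings admits such an estimate. Namely, we construct

\begin{itemize}
\item
{\sl smooth metrics, on every closed surface, for which two eigenfunctions of
the same eigenvalue have infinitely many crossings; unless the surface is a
sphere, this eigenvalue may be $\lambda_1$ (see Theorem \ref{t-inf});}

\item
{\sl real-analytic metrics for which two eigenfunctions of $\lambda_k$ have
arbitrarily many crossings, for every pair $(M,k)$ other than $(S^2,1)$; in
the exceptional case there are always exactly two common zeros (see Theorem
\ref{t-all}).}
\end{itemize}

Common zeros within one eigenspace were studied by Gichev \cite{Gichev}, who
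proved that they exist when $H^1(M)=0$, and by Akhiezer and Kazarnovskii
\cite{AK}, who found their average number on isotropy irreducible homogeneous
spaces. A B\'ezout estimate for a coarse count, which ignores small
oscillations, was obtained in \cite{Coarse}.

In the negative direction the closest results are those of Buhovsky, Logunov
and Sodin \cite{BLS} and of B\'erard, Charron and Helffer \cite{BCH}. They show
that the number of components of a nonzero level set of an eigenfunction is not
controlled by its number. In dimensions three and higher the topology of the
nodal set itself is not controlled \cite{EP}. These examples do not cover our
situation, in which every linear combination of the two functions obeys
Courant's theorem and has a nodal set of bounded topology \cite{Cheng}. As far
as we know, this case has remained open.

We start from two eigenfunctions with a common nodal line, break this line, and
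then find a metric for which the modified functions are again eigenfunctions.
For one function a change of the conformal factor suffices, as in \cite{BCH}.
For two functions a conservation law must also be satisfied, and we achieve this
by changing the conformal structure. The second and third eigenvalues on the
sphere need a different argument, which is given in Section \ref{s-sphere}.

\section{Double eigenvalues and the conserved current}

We say that $\lambda_k$ is {\it double} if
$\lambda_{k-1}<\lambda_k=\lambda_{k+1}<\lambda_{k+2}$. A basis
$\omega_1,\omega_2$ of its eigenspace is written as one complex function
$\psi=\omega_1+i\omega_2$. The crossings are the nondegenerate zeros of $\psi$.
They do not depend on the basis, and they persist under $C^1$-small
perturbations.

\subsection{The current}

In a conformal chart we write the metric as $g=\lambda^{-1}V(dx^2+dy^2)$ with
$V>0$. Eigenfunctions of $\lambda$ then satisfy
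\begin{equation}\label{eq}
\Delta\psi+V\psi=0,\qquad \Delta=\partial_x^2+\partial_y^2 .
\end{equation}
Since $V$ is real, the {\it current}
$$
J(\psi)=\im(\bar\psi\nabla\psi)=\omega_1\nabla\omega_2-\omega_2\nabla\omega_1
$$
is divergence free. This is the classical compatibility condition of the Moutard
transformation. We use it in the opposite direction, to recover an operator
from $\psi$.

\begin{lemma}\label{l-metric}
Let $\psi$ be a smooth function in the chart, nonzero on a dense set. Let
$A=1+B$, where $B$ is a smooth real symmetric matrix field with compact support.
Suppose that
$$
\dv(AJ(\psi))=0,\qquad \dv(A\nabla\psi)+V\psi=w\psi,
$$
where $w$ is smooth and has compact support. Put
$$
s=(\det A)^{1/4},\quad \hat A=s^{-2}A,\quad
\hat V=s^{-2}(V-w)-s^{-1}\dv(\hat A\nabla s).
$$
If $B$ and $w$ are small in $C^2$, then $\hat g=\lambda^{-1}\hat V\hat A^{-1}$
is a metric and $-\Delta_{\hat g}(s\psi)=\lambda s\psi$.
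\end{lemma}

{\sc Proof.} We have $|\psi|^2\im w=\dv(AJ(\psi))=0$. Hence $\hat V$ is real,
and it is positive because it is close to $V$. Further,
$$
\dv(\hat A\nabla(s\psi))=s^{-1}\dv(A\nabla\psi)+\psi\dv(\hat A\nabla s)
=-\hat Vs\psi .
$$
Since $\det\hat A=1$, this is the required equation.

\medskip

To find $B$ we first find a vector field $Y$ with $\dv(J+Y)=0$. Where
$J\ne0$, the matrix
\begin{equation}\label{B}
B=\frac{Y\otimes J+J\otimes Y}{|J|^2}-\frac{(Y\cdot J)\,J\otimes J}{|J|^4}
\end{equation}
is symmetric and satisfies $BJ=Y$.

\begin{lemma}\label{l-glue}
Let $\psi$ be a complex eigenfunction of $\lambda$ on $M$. Let $D$ be a disc in
a conformal chart, and let $C\subset D$ be a closed concentric annulus on which
$\psi\ne0$ and $J(\psi)\ne0$. Let $\psi_r$ solve $\Delta\psi_r+V_r\psi_r=0$ in
$D$, where $V_r>0$ and $V_r=V$ near $C$. Suppose that $\psi_r\to\psi$ in
$C^\infty(C)$ as $r\to0$.

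Then for small $r$ there are a metric and an eigenfunction of $\lambda$ which
equal $\lambda^{-1}V_r(dx^2+dy^2)$ and $\psi_r$ in the disc enclosed by $C$, and
equal $g$ and $\psi$ on the other side of $C$. On $C$ these metrics converge
smoothly to $g$.
\end{lemma}

{\sc Proof.} Interpolate between $\psi_r$ and $\psi$ by a fixed cutoff function
in $C$, and let $J$ be the current of the result. Both $J(\psi_r)$ and $J(\psi)$
are divergence free in $D$, so their fluxes through circles vanish. Therefore
$\dv J$ has zero integral over $C$. It is supported in a fixed compact subset of
the interior of $C$ and tends to zero smoothly. Hence $\dv J=-\dv Y$, where $Y$
has compact support in the interior of $C$ and $Y\to0$ smoothly. Now apply
(\ref{B}) and Lemma \ref{l-metric} in $C$.

\subsection{The first eigenvalue on the sphere}

The only positive case is a consequence of Cheng's work \cite{Cheng}.

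\begin{proposition}\label{p-two}
For any metric on $S^2$, two independent eigenfunctions of $\lambda_1$ have
exactly two common zeros, and both are crossings.
\end{proposition}

{\sc Proof.} By \cite{Cheng}, a first eigenfunction on $S^2$ never vanishes
together with its differential. Apply this to all nonzero combinations of
$\omega_1$ and $\omega_2$. It follows that every common zero is a crossing, and
that the form $\omega_1d\omega_2-\omega_2d\omega_1$ vanishes nowhere else. At a
crossing this form has index $+1$. By the Poincar\'e--Hopf theorem there are two
crossings.

\subsection{Stability of double eigenvalues}\label{ss-stab}

We recall the standard argument which shows that a double eigenvalue can be
restored after a perturbation (see \cite{HLH,CdV}).

Let $\lambda_k$ be double and let $\omega_1,\omega_2$ be orthonormal. By unique
continuation, $\omega_1^2$, $\omega_1\omega_2$ and $\omega_2^2$ are linearly
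independent on every open set. So there are smooth $f_1,f_2$, supported in any
given open set, such that
$$
\left(\int(s_1f_1+s_2f_2)\,\omega_i\omega_j\,dA\right)_{i,j}=
\begin{pmatrix}s_1&s_2\\ s_2&-s_1\end{pmatrix}.
$$
Consider the metrics
\begin{equation}\label{gs}
g_s=(1+s_1f_1+s_2f_2)\,g,\qquad |s|\le\delta .
\end{equation}
For small $\delta$ the pair $\lambda_k,\lambda_{k+1}$ is separated from the rest
of the spectrum. First order perturbation theory shows that on the circle
$|s|=\delta$ the eigenvalue $\lambda_k$ is simple, and that its eigenline is
close to the positive eigenline of the matrix above. These lines form a
nonorientable bundle over the circle, which does not extend over the disc. We
conclude that

\begin{itemize}
\item
{\sl any continuous family over the disc $|s|\le\delta$ whose corresponding
eigenvalues and eigenfunctions are sufficiently close to those of $g_s$ contains
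a metric for which the two eigenvalues coincide.}
\end{itemize}

It suffices here that the eigenfunctions be close in $L^2$ on a fixed open set.
The scalar product over this set then identifies the two line bundles over the
circle.

\subsection{Connected sums}

Let $P$ be another closed connected Riemannian surface. Choose conformal
coordinates $z$ and $\zeta$, ranging over discs of radius $2$, centered at
$o\in M$ and $o'\in P$. Remove the discs of radius $\varepsilon/2$ and identify
the remaining annuli by $z\zeta=\varepsilon$. This gives a conformal structure on
$M_\varepsilon=M\#P$.

Let $\nu\ge0$ be a smooth density on $P$ which vanishes near $o'$. Let
$g_\varepsilon\to g$ be metrics on $M$, converging smoothly, for which $z$ is
conformal. We give $M_\varepsilon$ a smooth area density
$\nu+\alpha_\varepsilon$, where
$$
\alpha_\varepsilon=dA_{g_\varepsilon}\ \ \mbox{on}\ M\setminus\{|z|<\varepsilon\},
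\qquad
0<\alpha_\varepsilon\le C\varepsilon^2dA_P\ \ \mbox{on}\
P_0=P\setminus\{|\zeta|<1\}.
$$
The eigenvalues of $(P,\nu)$ are defined by the quotient
$\int|\nabla u|^2/\int u^2\nu$. The following fact is well known (cf.\
\cite{CES}), and we prove it in the form that we need.

\begin{lemma}\label{l-sum}
As $\varepsilon\to0$, the eigenvalues of $M_\varepsilon$ converge to those of the
disjoint union of $(M,g)$ and $(P,\nu)$, where $P$ is omitted if $\nu=0$.
Or\-tho\-nor\-mal eigenfunctions subconverge in $L^2$ to orthonormal eigenfunctions of
this union.
\end{lemma}

{\sc Proof.} Functions vanishing near $o$ and $o'$ are dense in $H^1$. By the
min-max principle this gives the upper bounds for the eigenvalues.

Let $u_\varepsilon$ be normalized eigenfunctions with bounded eigenvalues. Extend
them harmonically from $M\setminus\{|z|<\varepsilon\}$ to $M$. By scale
invariance of the Dirichlet integral the extensions are bounded in $H^1(M)$, so
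they subconverge in $L^4(M)$. If $\nu\ne0$, the same holds on $P$. The Poincar\'e
inequality on $P\setminus\{|\zeta|<1/2\}$ gives
$$
\int_{P_0}u_\varepsilon^2\,\alpha_\varepsilon\le
C\varepsilon^2+C\int_{\varepsilon<|z|<2\varepsilon}u_\varepsilon^2\,dA\to0 .
$$
Thus orthonormality passes to the limit. The limits satisfy the eigenvalue
equation away from $o$ and $o'$, and hence everywhere, by the density mentioned
above. This gives the lower bounds.

\section{Common zeros via breaking a nodal line}

{\sc Main construction.} Let $Q=(-a,a)^2$ be a square in a conformal chart, and
let $V$ be real-analytic near $\bar Q$. Let $\psi=x\varphi$ be a solution of
(\ref{eq}) such that
\begin{equation}\label{rot}
\im(\bar\varphi\varphi_y)>0\quad\mbox{on }\bar Q .
\end{equation}
Take a real function $h\in C_c^\infty(-a,a)$ with two properties:
\begin{enumerate}
\item[(i)] $\int|\varphi(0,y)|^2h(y)\,dy=0$;
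\item[(ii)] there is a compact interval $I$, possibly empty, such that $h$ is
real-analytic near $I$ and $h'^2\le C|h|$ outside $I$.
\end{enumerate}

\begin{theorem}\label{t-local}
There are a metric $\hat g$ and a solution $\hat\psi$ of
$-\Delta_{\hat g}\hat\psi=\lambda\hat\psi$, arbitrarily close to $g$ and $\psi$
in $C^\infty$ and equal to them outside a compact subset of $Q$, such that the
zero set of $\hat\psi$ in $Q$ is
$$
\{(0,y):\ h(y)=0\}.
$$
Simple zeros of $h$ give nondegenerate zeros of $\hat\psi$.
\end{theorem}

{\sc Proof.} We call a function {\it flat} if it vanishes to infinite order on
the line $x=0$.

{\it Step 1: an approximate solution.} The Cauchy problem
$$
(\Delta+V)(\varphi\eta)=0,\qquad \eta(0,y)=ih(y),\qquad \eta_x(0,y)=0
$$
has a unique solution in formal power series in $x$. Its coefficients are
supported in the support of $h$. By Borel's lemma it is the Taylor series of some
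$\eta\in C_c^\infty(Q)$. Near $\{0\}\times I$ the series converges to an exact
solution, by the Cauchy--Kovalevskaya theorem. Using a cutoff function, we may
assume that $\eta$ equals this solution on a rectangle
$Q_0=(-2d,2d)\times I'$, where $I'\supset I$ is open and $2d<a$. Put
$$
u=x+\varepsilon\eta,\qquad \psi_\varepsilon=\varphi u,\qquad
e=(\Delta+V)\psi_\varepsilon=\varepsilon(\Delta+V)(\varphi\eta).
$$
The error $e$ is flat and vanishes on $Q_0$. We have
\begin{equation}\label{u}
\re u=x+O(\varepsilon x^2),\qquad \im u=\varepsilon h(y)+O(\varepsilon x^2).
\end{equation}
So for small $\varepsilon$ we have $|\psi_\varepsilon|\ge c|x|$, and the zeros of
$\psi_\varepsilon$ are those stated in the theorem. At a zero the Jacobian of $u$
is $\varepsilon h'(y)$. Here and below the constants do not depend on
$\varepsilon$.

{\it Step 2: a lower bound for the current.} Let $J=J(\psi_\varepsilon)$. We
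claim that
\begin{equation}\label{low}
|J|\ge cx^2\quad\mbox{outside }[-d,d]\times I .
\end{equation}
Put $\beta=\im(\nabla\varphi/\varphi)$, so that $\beta_2\ge c$ by (\ref{rot}), and
\begin{equation}\label{j}
j=|\varphi|^{-2}J=|u|^2\beta+\im(\bar u\nabla u).
\end{equation}
Write $t=\varepsilon h(y)$. The remainders in (\ref{u}) are $\varepsilon x^2$
times fixed smooth functions. Therefore
$$
j_1=-t+O(x^2+t^2),\qquad j_2\ge cx^2-2\varepsilon|x||h'(y)| .
$$
For $|x|\ge d$ and small $\varepsilon$, the second inequality gives (\ref{low}).

Let $y\notin I$, and fix a large constant $L$. If $|t|\ge Lx^2$, then
$|j_1|\ge|t|/2\ge Lx^2/2$. If $|t|\le Lx^2$, then (ii) gives
$$
\varepsilon|h'|\le C\sqrt{\varepsilon|t|}\le C\sqrt{\varepsilon L}\,|x|,
$$
and $j_2\ge cx^2/2$ for small $\varepsilon$. This proves (\ref{low}).

{\it Step 3: restoring the conservation law.} The function
$\rho=\dv J=\im(\bar\psi_\varepsilon e)$ is flat, has compact support, and
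vanishes on $Q_0$. By (\ref{eq}) we have $\psi_{xx}(0,y)=0$, so
$\varphi_x(0,y)=0$ and $\beta_1(0,y)=0$. Formula (\ref{j}) then gives
$$
J_1(0,y)=-\varepsilon|\varphi(0,y)|^2h(y).
$$
The field $J-J(\psi)$ has compact support, and $J(\psi)$ is divergence free and
vanishes for $x=0$. By (i) and the divergence theorem, $\rho$ has zero integral
over each of the halves $x>0$ and $x<0$ of $Q$.

Take $\kappa\in C_c^\infty(2d,a)$ with integral $1$. For $x\ge0$ put
$R(y)=\int_0^a\rho(x,y)\,dx$ and
$$
Y_1=-\int_0^x\big(\rho(x',y)-\kappa(x')R(y)\big)dx',\qquad
Y_2=-\kappa(x)\int_{-a}^yR(y')\,dy' .
$$
Define $Y$ in the same way for $x\le0$. Then $\dv Y=-\rho$. The field $Y$ has
compact support in $Q$ and vanishes on $Q_0$. Each of its derivatives is
$O(\varepsilon|x|^n)$ for every $n$.

{\it Step 4: the metric.} Put $B=0$ on $Q_0$ and on the line $x=0$, and define
$B$ by (\ref{B}) elsewhere. By (\ref{low}), the field $B$ is smooth and each of
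its derivatives is $O(\varepsilon|x|^n)$ for every $n$. Since
$|\psi_\varepsilon|\ge c|x|$, the same is true for
$$
w=\psi_\varepsilon^{-1}\big(e+\dv(B\nabla\psi_\varepsilon)\big).
$$
We have $\dv((1+B)J)=\dv(J+Y)=0$. Lemma \ref{l-metric} now gives $\hat g$ and
$\hat\psi=s\psi_\varepsilon$ with $s>0$. They converge smoothly to $g$ and $\psi$
as $\varepsilon\to0$. The theorem is proved.

\medskip

We produce common nodal lines by symmetry. Call a metric {\it $k$-symmetric} if
$\lambda_k$ is double and its eigenfunctions are odd under an isometric involution
which fixes a curve pointwise. We also require the metric to be real-analytic
near some point of this curve.

{\sc Example 1.} On the square torus $\R^2/\langle(\pi,\pi),(\pi,-\pi)\rangle$
the first eigenspace is spanned by $e^{\pm iy}\sin x$ and $e^{\pm iy}\cos x$.
Multiply the metric by $1-t\cos2x$ with small $t>0$. This preserves the
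translations in $y$ and the reflection $x\to-x$. It lowers the eigenvalue of the
first pair and raises that of the second. The new metric is $1$-symmetric.

{\sc Example 2.} The spherical harmonics of degree two are spanned by
$3x_3^2-1$, $x_3(x_1\pm ix_2)$ and $(x_1\pm ix_2)^2$. Their squared moduli are
three independent even polynomials in $x_3$. So there is an even polynomial
$f(x_3)$ whose integrals against them are $0,1,0$. The conformal factor $1+tf$,
with small $t>0$, makes the middle pair the lowest one, and this pair is odd in
$x_3$. We obtain a $4$-symmetric metric on $S^2$ and a $1$-symmetric metric on
$\R P^2$.

\begin{lemma}\label{l-sym}
If $M$ has a $k$-symmetric metric, then so do $M\#T^2$ and $M\#\R P^2$, and $M$
has a $(k+1)$-symmetric metric.
\end{lemma}

{\sc Proof.} Let $P$ be $T^2$, $\R P^2$ or $S^2$, with the reflection used in the
examples. Take $o$ and $o'$ on the fixed curves, and coordinates in which both
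involutions are complex conjugation. The involutions then glue to an involution
of $M_\varepsilon$.

For $P=T^2$ and $P=\R P^2$ take $\nu=0$. For $P=S^2$ take an invariant
$\nu\ne0$ so small that the positive eigenvalues of $(P,\nu)$ exceed
$\lambda_{k+2}+1$. The extra zero eigenvalue then shifts the numbers by one.

The products $\omega_i\omega_j$ are even, so $f_1$ and $f_2$ in (\ref{gs}) may be
taken even, with supports outside the chart at $o$. We keep these supports and
this chart away from one point of analyticity on the fixed curve. For small
$\delta$ the eigenfunctions of $\lambda_k(g_s)$ and $\lambda_{k+1}(g_s)$ are odd.

Form the connected sums with $(M,g_s)$, using invariant densities. Lemma
\ref{l-sum} applies along any sequence $s_\varepsilon\to s$, so the convergence
is uniform in $s$. By \S\ref{ss-stab}, for small $\varepsilon$ some $s$ gives a
double eigenvalue with the required number. Its eigenspace is invariant. For
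small $\varepsilon$ it contains no nonzero even function, since otherwise the
limit would be an even eigenfunction of $\lambda_k(g_s)$ or
$\lambda_{k+1}(g_s)$. This proves the lemma.

\begin{theorem}\label{t-inf}
Let $M$ be a closed connected surface and let $k\ge1$, with $k\ge4$ if $M=S^2$.
There is a smooth metric on $M$ for which $\lambda_k$ is double and its
eigenfunctions have infinitely many crossings.

For $(M,k)=(T^2,1)$, $(\R P^2,1)$ and $(S^2,4)$ this metric may be taken
arbitrarily $C^\infty$-close to a metric of constant curvature.
\end{theorem}

{\sc Proof.} By the examples and Lemma \ref{l-sym}, there is a $k$-symmetric
metric on $M$. Near a point of analyticity choose a conformal chart in which the
involution is $x\to-x$. Then $\psi=x\varphi$ with analytic $\varphi$.

If $\im(\bar\varphi\varphi_y)$ vanished identically for $x=0$, then a nonzero
real combination of $\omega_1,\omega_2$ would have zero Cauchy data on a segment.
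This is impossible. So, after replacing $\psi$ by $\bar\psi$ if necessary,
(\ref{rot}) holds in a small square centered on the fixed curve.

Inside it take disjoint squares $Q_n$, centered on this curve and shrinking to a
point. Let $Q_n=(-a,a)^2$ in translated coordinates. Choose $h$ equal to $y$ near
$0$, positive on $(0,a/2)$, negative on $(-a/2,0)$ and zero elsewhere, with its two
parts balanced so that (i) holds. Near $\pm a/2$ the function $h$ does not change
sign, and the inequality $h'^2\le C|h|$ follows there from Taylor's formula. So
(ii) holds as well.

Apply Theorem \ref{t-local} in $Q_n$, making the changes of $g$ and $\psi$ smaller
than $2^{-n}\varepsilon$ in $C^n$. The changes have disjoint supports, and their
sums converge in $C^\infty$. We get a metric and a complex eigenfunction, with the
old eigenvalue, which has a nondegenerate zero in every $Q_n$. For small
$\varepsilon$ only the eigenvalues with numbers $k$ and $k+1$ are close to the old
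one. Hence it is $\lambda_k$, and it is double. The last assertion follows by
taking $t$ small in the examples.

\begin{corollary}
In every dimension $n\ge2$ there is a closed Riemannian manifold on which $n$
eigenfunctions of $\lambda_1$ have infinitely many transversal common zeros.
\end{corollary}

Indeed, for $n\ge3$ multiply the torus from Theorem \ref{t-inf} by a round
$S^{n-2}$ with the same $\lambda_1$, and take $\omega_1,\omega_2$ together with
$n-2$ coordinate functions.

{\sc Remark 1.} Let $K\subset(-a/2,a/2)$ be any compact set. In Theorem
\ref{t-local} take $h=h_+-h_-$. Here $h_+\ge0$ is positive exactly on
$(-a/2,a/2)\setminus K$, and $h_-\ge0$ is supported in $(a/2,a)$ and ensures (i).
We see that locally the common zero set may be any compact subset of a line, for
instance a Cantor set.

\section{The second and third eigenvalues on the sphere}\label{s-sphere}

Here we construct a model on the plane $z=x+iy$ and insert it at a crossing of
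two first eigenfunctions.

\subsection{A model on the plane}

A nonzero function $W\in C_c^\infty(\R^2)$, $W\ge0$, defines a density
$W\,dx\,dy$ on the Riemann sphere. Let $0=\mu_0<\mu_1(W)\le\dots$ be its
eigenvalues. If $\mu_1(W)>1$, then for $f\in C_c^\infty(\R^2)$ the equation
$\Delta u+Wu=-f$ has a unique bounded solution $u=Gf$.

\begin{lemma}\label{l-model}
For every $N$ there are such a function $W$ with $\mu_1(W)>1$ and a solution of
$\Delta\Phi+W\Phi=0$ which has at least $N$ nondegenerate zeros and satisfies
$\Phi=z+O(\log|z|)$ at infinity.
\end{lemma}

{\sc Proof.} {\it Step 1: a potential close to a resonance.} Let $W_0$ be the sum
of two equal narrow radial bumps of unit mass centered at $\pm1$. As they shrink,
the lowest eigenvalue among functions odd in $x$ tends to zero, since points have
zero capacity. By Neumann bracketing, $\mu_2$ stays away from zero. So we may fix
the bumps and multiply them by a constant in such a way that $\mu_1(W_0)=1$ is
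simple and has an eigenfunction $\omega$ odd in $x$.

We normalize $\omega$ by $\int W_0\omega^2=1$ and $\omega>0$ for $x>0$. Then
$b=\int xW_0\omega>0$, and
$$
\omega=-\frac1{2\pi}\log|z|*(W_0\omega)=\frac b{2\pi}\frac x{|z|^2}+O(|z|^{-2}).
$$
Take $W=tW_0$ with $t\uparrow1$. Let $\ell$ be a smooth radial function equal to
$\log|z|$ for $|z|\ge1$. The equation $\Delta a+Wa=0$ has the solutions
\begin{align*}
a_0&=\ell+G(\Delta\ell+W\ell)=\ell+O(1),\\
a_1&=x+G(Wx)=x+\frac{tb}{1-t}\,\omega+O(1),\\
a_2&=y+G(Wy)=y+O(1).
\end{align*}
The remainders are bounded uniformly in $z$ and $t$. Indeed, the only singular
part of $G$ is $(1-t)^{-1}\omega\otimes\omega$, and the first and third sources
are even in $x$.

Put $R^2=tb^2/(2\pi(1-t))$. As $t\uparrow1$,
$$
(f,v)=\frac{\log R}R\,\frac{(a_1,a_2)}{a_0}(Rz)\ \longrightarrow\
\big(\re(z+z^{-1}),\,y\big)
$$
uniformly on compact subsets of $\R^2\setminus\{0\}$. The convergence is smooth,
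since the functions $a_i(Rz)$ are harmonic there. At the point
$z=e^{i\pi/6}/\sqrt2$ the limit satisfies, in the coordinates $(x,v)$,
$$
f_x=f_{xx}=0,\qquad f_{xv}=4\sqrt2,\qquad f_{xxx}=12 .
$$
By the implicit function theorem, for $t$ close to $1$ there is a nearby point
$z_0$ at which $f_x=f_{xx}=0$ and $f_{xv}\ne0$. Fix such a $t$.

Multiply the two functions
$$
v-v(z_0),\qquad f-f(z_0)-f_v(z_0)(v-v(z_0))
$$
by $a_0(Rz)$ and undo the dilation. We obtain linear combinations
$\Phi_1,\Phi_2$ of $a_0,a_1,a_2$, which are independent modulo $a_0$. At $Rz_0$
the function $\Phi_1$ vanishes to first order. The function $\Phi_2$ vanishes to
second order, and its quadratic part is harmonic and divisible by the linear part
of $\Phi_1$. After a Euclidean motion and multiplication by constants we therefore
have
$$
\Phi_1=p_1+O(|z|^2),\qquad \Phi_2=p_2+O(|z|^3),\qquad p_1=x,\quad p_2=xy,
$$
and $W=0$ near the origin.

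{\it Step 2: splitting the degenerate zero.} Let $U\in C_c^\infty(\R^2)$ satisfy
$U\ge0$ and $\int Up_1=\int Up_2=0$. Add to $W$ the function
$$
W_r=\tau r^{-2}U(z/r),\qquad \tau=\sqrt r .
$$
Since $W_r\to0$ in $L^{5/4}$, we have $\mu_1(W+W_r)>1$ for small $r$. The kernel of
$G$ satisfies
$$
G(rz,r\zeta)=-\frac1{2\pi}\log|z-\zeta|+c_r+O(r),\qquad c_r=O(|\log r|),
$$
locally uniformly, where $c_r$ is a constant and the remainder is smooth. So the
equations $\tilde\Phi_i=\Phi_i+G(W_r\tilde\Phi_i)$ are solved by a Neumann series
with ratio $O(\tau|\log r|)$. Because of the moment conditions, $c_r$ does not
contribute to the main term. For $u_i(z)=r^{-i}\tilde\Phi_i(rz)$ we get, in
$C^1_{\rm loc}$,
$$
u_i=p_i+\tau q_i+o(\tau),\qquad q_i=-\frac1{2\pi}\log|z|*(Up_i).
$$
Hence the map $(u_1,\tau^{-1}(u_2-yu_1))$ converges in $C^1_{\rm loc}$ to
$(x,q_2-yq_1)$. For small $r$, each simple zero of
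$$
h(y)=(q_2-yq_1)(0,y)=\frac1{2\pi}\int \xi\,U(\xi,\eta)\,(y-\eta)
\log\sqrt{\xi^2+(y-\eta)^2}\;d\xi\,d\eta
$$
thus gives a crossing of $\tilde\Phi_1$ and $\tilde\Phi_2$.

The part of $U$ which is even in $\xi$ affects neither $h$ nor the moment
conditions, and we use it to make $U$ nonnegative. For the odd part we take
$\xi^{-1}\kappa(\xi)\gamma''(\eta)$. Here $\gamma\in C_c^\infty(\R)$, and
$\kappa\ge0$ is smooth, even, has integral $1$, and is supported away from $0$.
The moment conditions hold.

Let $\kappa$ tend to the delta function. Two integrations by parts show that $2h$
tends in $C^1_{\rm loc}$ to the Hilbert transform of $\gamma$. Take
$\gamma=\chi(\eta)\cos L\eta$, where $\chi$ is a cutoff function equal to $1$ on
$[-1,1]$. On this interval the Hilbert transform of $\gamma$ differs from
$\sin Ly$ by $o(1)$ in $C^1$ as $L\to\infty$. Choosing first $L$, then $\kappa$,
and then $r$, we obtain $N$ crossings.

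Finally, the functions $\tilde\Phi_i-\Phi_i$ are bounded. So a real invertible
linear transformation of the pair $\tilde\Phi_1,\tilde\Phi_2$ has the form
$z+O(\log|z|)$. The lemma is proved, with $W+W_r$ in place of $W$.

\subsection{Insertion of the model}

\begin{proposition}\label{p-23}
For $k=2,3$ and every $N$ there is a smooth metric on $S^2$ for which $\lambda_k$
is double and its eigenfunctions have at least $N$ crossings.
\end{proposition}

{\sc Proof.} Multiply the round metric by $1+t(x_1^2+x_2^2)$ with small $t>0$.
Then $\lambda=\lambda_1$ is double. In the stereographic coordinate at a pole we
may normalize $\psi=z+v$ with $v=O(|z|^2)$.

Take $W$ and $\Phi$ from Lemma \ref{l-model}. Put
$\|f\|_\sigma=\sup(1+|z|)^{-\sigma}|f|$ and
$$
T_0f(z)=\frac1{2\pi}\int\log\Big|1-\frac z\zeta\Big|\,f(\zeta)\,d^2\zeta,
\qquad Tf=T_0f+G(WT_0f).
$$
Then $(\Delta+W)Tf=f$. By scaling,
$\int|\log|1-z/\zeta||\,|\zeta|^{-3/2}d^2\zeta=C|z|^{1/2}$, and so
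$\|Tf\|_{1/2}\le C\|f\|_{-3/2}$.

Let $\tilde V(z)=r^2V(rz)$ for $|z|<d/r$, and $\tilde V=0$ otherwise. For $r\le d$
we have $\|\tilde V\|_{-2}\le Cd^2$. Fix $d$ so small that the operator
$\tilde VT$ has norm at most $1/2$ with respect to $\|\cdot\|_{-3/2}$, and that
$\psi$ and $J(\psi)$ do not vanish for $0<|z|<d$.

Put $v_r(z)=r^{-1}v(rz)$. In the disc $|z|<d/r$ we have
$$
(\Delta+W+\tilde V)(\Phi+v_r)=\tilde V(\Phi-z)+Wv_r=:e_r .
$$
Extending $e_r$ by zero, we get $\|e_r\|_{-3/2}=O(r^{1/2}|\log r|)$. Therefore
$$
u_r=\Phi+v_r-T(1+\tilde VT)^{-1}e_r
$$
is an exact solution in this disc, and its last term is
$O(r^{1/2}|\log r|(1+|z|)^{1/2})$.

By elliptic regularity $u_r\to\Phi$ in $C^1_{\rm loc}$, so $u_r$ has at least $N$
nondegenerate zeros for small $r$. The function $\psi_r(z)=ru_r(z/r)$ solves the
equation with the positive potential $V+r^{-2}W(z/r)$ in $|z|<d$. It converges
smoothly to $\psi$ on the annulus $d/3\le|z|\le d/2$. By Lemma \ref{l-glue} it
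extends to an eigenfunction of $\lambda$ for a new metric on $S^2$.

Apply Lemma \ref{l-sum} with $P=S^2$ and $\nu=\lambda^{-1}W\,dx\,dy$. Since
$\mu_1(W)>1$, the limit spectrum consists of $0,0,\lambda,\lambda$ and of numbers
greater than $\lambda$. So for small $r$ the eigenvalue $\lambda$ is $\lambda_2$,
and it is double.

To pass to $\lambda_3$, attach one more sphere with a small density $\nu$, away
from the $N$ crossings. Restore the double eigenvalue by \S\ref{ss-stab}, as in
Lemma \ref{l-sym} but without the symmetry. If $\delta$ and then $\varepsilon$
are small, the new eigenspace is $C^1$-close to the old one near the crossings,
and they persist.

\begin{theorem}\label{t-all}
Let $M$ be a closed connected surface and let $k\ge1$. The number of crossings of
two eigenfunctions of $\lambda_k$ is bounded independently of the metric if and
only if $(M,k)=(S^2,1)$.

In all other cases there is, for every $N$, a real-analytic metric for which
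$\lambda_k$ is double and its eigenfunctions have at least $N$ crossings.
\end{theorem}

{\sc Proof.} The case $(S^2,1)$ is Proposition \ref{p-two}. In the other cases
Theorem \ref{t-inf} or Proposition \ref{p-23} gives a smooth metric $g$ with $N$
crossings. Include it in the family (\ref{gs}) with small $\delta$, and approximate
$g,f_1,f_2$ in $C^\infty$ by a real-analytic metric and real-analytic functions.
By \S\ref{ss-stab}, the new family contains a metric with double $\lambda_k$. Its
eigenspace is $C^1$-close to that of $g$, so the crossings persist.

\medskip

{\sc Remark 2.} For $\lambda_2$ and $\lambda_3$ on the sphere we have shown that
the number of crossings is unbounded, but not that it can be infinite. Nor do our
results determine how fast this number can grow with $k$ for one fixed
real-analytic metric.

\section{A remark on plane domains}

A common nodal line can also be broken by moving the boundary, with the metric
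kept flat. Let $J_n$ be the Bessel functions and let $\kappa=j_{1,2}$. The ninth
and tenth Dirichlet eigenvalues of the unit disc equal $\kappa^2$. Their
eigenfunction $\psi_0=J_1(\kappa r)e^{i\theta}$ vanishes on the circle
$r=r_0=j_{1,1}/\kappa$.

\begin{proposition}
For every large $N$ and all sufficiently small $\varepsilon>0$, the ninth
Dirichlet eigenvalue of the strictly convex domain $r<1+\varepsilon\cos N\theta$
is double, and its eigenfunctions have at least $2N$ crossings.
\end{proposition}

{\sc Proof.} Consider the functions which are multiplied by $e^{2\pi i/N}$ under
the rotation through $2\pi/N$. Among them $\kappa^2$ is a simple eigenvalue. It
continues to an eigenvalue with an eigenfunction $\psi_\varepsilon$ which depends
smoothly on $\varepsilon$. The function $\bar\psi_\varepsilon$ is a second
eigenfunction.

By Hadamard's formula the first variation of the eigenvalue vanishes. So
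$\dot\psi=\partial_\varepsilon\psi_\varepsilon|_{\varepsilon=0}$ solves the
Helmholtz equation with the boundary values
$-\kappa J_1'(\kappa)e^{i\theta}\cos N\theta$. Normalizing $\psi_\varepsilon$
suitably, we get
$$
e^{-i\theta}\dot\psi=-\frac{\kappa J_1'(\kappa)}2
\big(b_{N+1}(r)e^{iN\theta}+b_{N-1}(r)e^{-iN\theta}\big),\qquad
b_n(r)=\frac{J_n(\kappa r)}{J_n(\kappa)} .
$$
Since $b_n(r_0)\sim r_0^n$ as $n\to\infty$, for large $N$ the imaginary part of
this expression at $r=r_0$ is a nonzero multiple of $\sin N\theta$. As
$\varepsilon\to0$, the map
$$
\big(\re(e^{-i\theta}\psi_\varepsilon),\
\varepsilon^{-1}\im(e^{-i\theta}\psi_\varepsilon)\big)
$$
converges in $C^1$ near the circle $r=r_0$ to
$(J_1(\kappa r),\im(e^{-i\theta}\dot\psi))$. The limit has $2N$ nondegenerate
zeros on this circle, and they persist for small $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{AK}
D. Akhiezer and B. Kazarnovskii, On common zeros of eigenfunctions of the Laplace
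operator, Abh. Math. Semin. Univ. Hambg. {\bf 87} (2017), 105--111.

\bibitem{Arnold}
V.I. Arnold, {\it Arnold's Problems}, Springer and Phasis, 2004.

\bibitem{BCH}
P. B\'erard, P. Charron and B. Helffer, Non-boundedness of the number of super
level domains of eigenfunctions, J. Anal. Math. {\bf 146} (2022), 127--164.

\bibitem{BLS}
L. Buhovsky, A. Logunov and M. Sodin, Eigenfunctions with infinitely many isolated
critical points, Int. Math. Res. Not. (2020), no. 24, 10100--10113.

\bibitem{Coarse}
L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and
V. Stojisavljevi\'c, Coarse nodal count and topological persistence,
arXiv:2206.06347.

\bibitem{Cheng}
S.-Y. Cheng, Eigenfunctions and nodal sets, Comment. Math. Helv. {\bf 51} (1976),
43--55.

\bibitem{CES}
B. Colbois and A. El Soufi, Extremal eigenvalues of the Laplacian in a conformal
class of metrics: the ``conformal spectrum'', Ann. Global Anal. Geom. {\bf 24}
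(2003), 337--349.

\bibitem{CdV}
Y. Colin de Verdi\`ere, Sur une hypoth\`ese de transversalit\'e d'Arnold,
Comment. Math. Helv. {\bf 63} (1988), 184--193.

\bibitem{EP}
A. Enciso and D. Peralta-Salas, Eigenfunctions with prescribed nodal sets,
J. Differential Geom. {\bf 101} (2015), 197--211.

\bibitem{Gichev}
V.M. Gichev, A note on the common zeros of Laplace--Beltrami eigenfunctions,
Ann. Global Anal. Geom. {\bf 26} (2004), 201--208.

\bibitem{HLH}
G. Herzberg and H.C. Longuet-Higgins, Intersection of potential energy surfaces in
polyatomic molecules, Discuss. Faraday Soc. {\bf 35} (1963), 77--82.

\end{thebibliography}

\end{document}
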